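\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Cycles of every even period in a feed-forward layered neural network model with symmetric sequence processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The layered network with Hebbian couplings of weight $\nu$ and symmetric sequential couplings of weight $1-\nu$ is studied analytically at a nonzero storage ratio. Only fixed points and cycles of period two have been reported for this model, and no other attractors exist at zero storage ratio. We prove that arbitrarily close to every $\nu<2/3$ the cross-talk noise produces stable cycles of every even period, as well as a chaotic invariant set, for suitable numbers of condensed patterns and suitable small noise levels. For $\nu\ge 2/3$ a Lyapunov function excludes all cycles at every storage ratio.
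\end{abstract}

\maketitle

\section{Introduction}

Networks in which each stored pattern is coupled to itself and to its two neighbors in a sequence were introduced to account for correlated attractors in visual-memory experiments \cite{GTA93,CT94}. Metz and Theumann \cite{MT07} placed these couplings in the feed-forward layered network of Ref.~\cite{DKM89}, whose macroscopic dynamics is known exactly for an extensive number $p=\alpha N$ of patterns. Iterating that dynamics numerically, they discovered a cyclic phase for a weak Hebbian term. The period was two for every number $c$ of condensed patterns, and they argued that this is a consequence of the symmetric sequential interaction. Their later study of the recurrent network also found only fixed points and period-two cycles \cite{MT09}.

At $\alpha=0$ the restriction to period two is a theorem. The recursion for the overlaps is then that of an analog network of $2^c$ units with symmetric couplings and parallel updating. Marcus and Westervelt \cite{MW89} showed that the attractors of such networks have period one or two, as Goles and Olivos \cite{GO80} had shown for threshold units. For $\alpha>0$ the variance of the cross-talk noise is an additional dynamical variable, and these results do not apply.

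Longer periods and chaos are known in associative memories with other ingredients. One is an asymmetric coupling between patterns \cite{CS92,MT05,AD26}. Another is a non-monotonic response of the units, for which Kawamura, Tokunaga and Okada found period doubling and chaos driven by the cross-talk noise \cite{KTO03}. That work is the closest in mechanism to ours. We know of no such result for monotonic units and a symmetric pattern matrix.

The purpose of this paper is to decide whether the period-two rule holds for $\alpha>0$ in the model of Ref.~\cite{MT07}, with no change to the model. It does not. We show that stable cycles of every even period occur for a set of Hebbian weights that is dense in $[0,2/3]$, which includes the regime of a weak Hebbian term. We also show that no cycle occurs for $\nu\ge2/3$, so this range is optimal. No numerical computation is used.

Section II recalls the dynamics. Section III states and proves the results, with one estimate deferred to the Appendix, and Sec.~IV discusses their scope.

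\section{The model and the dynamics}

Each layer $l$ has $N$ binary units and its own independent unbiased patterns $\xi^\mu_i(l)=\pm1$. The units of layer $l+1$ are updated in parallel by the heat-bath rule at temperature $T=1/\beta>0$, with couplings
\[
J_{ij}(l)=\frac1N\sum_{\mu,\rho}\xi_i^\mu(l+1)X_{\mu\rho}\,\xi_j^\rho(l).
\]
The pattern matrix has two cyclic blocks. The $c\times c$ block of the condensed patterns is
\[
A_{\mu\rho}=\nu\delta_{\mu,\rho}+(1-\nu)(\delta_{\mu,\rho+1}+\delta_{\mu,\rho-1}),\qquad 0\le\nu\le1 .
\]
The block of the remaining patterns has the same form, with $b\in[0,1]$ in place of $\nu$.

In the limit $N\to\infty$ the condensed overlaps $m_l\in\mathbb R^c$ and the susceptibility $K_l=\beta(1-q_l)$ obey \cite{MT07}
\begin{align}
m_{l+1}&=\E\big[\xi\tanh\beta(\xi\cdot Am_l+\Delta_l z)\big],\label{eq:m}\\
K_l&=\beta\,\E\big[\cosh^{-2}\beta(\xi\cdot Am_l+\Delta_l z)\big].\label{eq:K}
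\end{align}
Here $\xi$ is uniform on $\{\pm1\}^c$ and $z$ is an independent standard Gaussian variable.

The variance $\Delta_l^2$ is the first member of a hierarchy of covariances $C_j^2(l)$, given in Eqs.~(A8)--(A11) of Ref.~\cite{MT07}. Let $\langle\cdot\rangle$ be the average over an angle $\theta\in[0,2\pi]$, and write $C_j^2(l)=\langle D_l\cos j\theta\rangle$. That hierarchy is then the list of Fourier coefficients of the single equation
\begin{equation}
D_{l+1}=\lambda^2\,(\alpha+K_l^2D_l),\qquad \Delta_l^2=\langle D_l\rangle,\qquad \lambda(\theta)=b+2(1-b)\cos\theta .\label{eq:D}
\end{equation}
All our statements concern the dynamical system (\ref{eq:m})--(\ref{eq:D}) for the pair $(m,D)$, with $D\ge0$ in $L^1$. Stability always refers to arbitrary small perturbations of both $m$ and $D$.

\section{Results}

\begin{theorem}\label{th:1}
Let $A$ be positive semidefinite, which holds for every $c$ if $\nu\ge2/3$. Then for all $\alpha\ge0$, $T>0$ and $b$, every trajectory satisfies $\sum_l|m_{l+1}-m_l|^2<\infty$, and every periodic orbit is a fixed point.
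\end{theorem}

\begin{theorem}\label{th:2}
Fix $b\in[0,1]$, $\nu_0\in(0,2/3)$ and a positive even integer $P$. For every sufficiently large $c\equiv6\pmod{12}$ the following hold.

(i) There is a nonempty open set of parameters $(\nu,T,\alpha)$ on which the dynamics has an asymptotically stable cycle whose overlap vector has least period $P$.

(ii) There are a nonempty open set of parameters, a vector $g$ and two disjoint closed intervals $I_\pm$ with this property: for every sequence of signs $(\varepsilon_l)_{l\in\mathbb Z}$, some orbit satisfies $(-1)^l\,g\cdot m_l\in I_{\varepsilon_l}$ for all $l$.

Both sets can be chosen with $\nu=\nu_0+o(1)$, $T=c^{-2+o(1)}$ and $\alpha=c^{-4+o(1)}$ as $c\to\infty$.
\end{theorem}

Thus, for each even $P$, the weights $\nu$ at which a stable cycle of least period $P$ exists for some $(c,T,\alpha)$ have closure exactly $[0,2/3]$. Part (ii) is chaos in the sense of symbolic dynamics, with entropy at least $\ln2$ per layer.

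\subsection{Absence of cycles for $\nu\ge2/3$}

The eigenvalues of $A$ are $\nu+2(1-\nu)\cos(2\pi j/c)\ge3\nu-2$. To prove Theorem~\ref{th:1} we write the dynamics, noise included, as a composition of two gradients of convex functions. The descent argument is then that of Ref.~\cite{MW89} and of the concave-convex procedure \cite{YR03}.

On the Hilbert space $\mathbb R^c\times L^2$ define
\[
\Phi(h,\phi)=\beta^{-1}\E\ln\cosh\beta(\xi\cdot h+\|\phi\|z),\qquad
\Gamma(m,\omega)=\tfrac12\,m\cdot Am+\Big\langle|\lambda|\int_0^{\omega}\!\sqrt{\alpha+t^2}\,dt\Big\rangle .
\]
In $\Phi$ one may replace $\|\phi\|z$ by a Gaussian variable that depends linearly on $\phi$. Hence $\Phi$ is convex, $|\nabla\Phi|\le1$, and $\nabla\Phi$ is $\beta$-Lipschitz. The function $\Gamma$ is convex on the cone $\omega\ge0$ and bounded on its intersection with the unit ball.

Put $y_l=(Am_l,\sqrt{D_l})$ and $p_{l+1}=(m_{l+1},K_l\sqrt{D_l})$. By Gaussian integration by parts, Eqs.~(\ref{eq:m})--(\ref{eq:D}) read
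\[
p_{l+1}=\nabla\Phi(y_l),\qquad y_{l+1}=\nabla\Gamma(p_{l+1}).
\]
Let $F_l=p_l\cdot y_{l-1}-\Phi(y_{l-1})-\Gamma(p_l)$. Convexity gives $F_l\ge-\Phi(0)-\Gamma(p_l)$, so $F_l$ is bounded below. Moreover
\[
F_l-F_{l+1}=\big[\Phi(y_l)-\Phi(y_{l-1})-p_l\cdot(y_l-y_{l-1})\big]+\big[\Gamma(p_{l+1})-\Gamma(p_l)-y_l\cdot(p_{l+1}-p_l)\big].
\]
The second bracket is nonnegative. The first is at least $|p_{l+1}-p_l|^2/2\beta$, by the standard inequality for a convex function with a $\beta$-Lipschitz gradient. Therefore $\sum_l|p_{l+1}-p_l|^2<\infty$. On a periodic orbit $p_l$ is constant, and hence so are $m_l$ and $D_l$. This proves Theorem~\ref{th:1}.

The initial condition of Ref.~\cite{MT07} gives $D_1$ an atom. The proof covers this case if one uses $d\theta/2\pi+D_1$ as reference measure and multiplies $\alpha$ by the density of $d\theta/2\pi$.

\subsection{A reference cycle for $\nu<2/3$}

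The idea of the proof of Theorem~\ref{th:2} is as follows. We build a state of period two in which almost all units are frozen, except for one group whose local field is close to zero. Errors in that group act on the next layer in two ways. Through a negative eigenvalue of the pattern matrix they suppress further errors, to first order in $K$. Through the cross-talk noise they promote further errors, to second order in $K$. The two effects combine into a one-dimensional map with a quadratic extremum.

Let $c=6n$ with $n$ odd, and let $R$ be the reflection $(Rm)_\mu=m_{1-\mu}$. It commutes with $A$ and preserves the law of $\xi$. Hence $\tilde m_l=R^lm_l$ obeys Eqs.~(\ref{eq:m})--(\ref{eq:D}) with $A$ replaced by the symmetric matrix $\hat A=RA$.

The subspace $\cP$ of vectors of period six in the pattern index is invariant under this dynamics. We order the residue classes modulo six as $(0,2,4;1,5,3)$ and represent a vector of $\cP$ by $\sqrt n$ times its six values, which is an isometry. Let $S_1,\dots,S_6$ be the sums of $\xi$ over these classes; they are odd integers. The projection of $\xi$ on $\cP$ is $Z=S/\sqrt n$.

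On $\cP$, $R$ exchanges the two triples, and
\[
\hat A=\begin{pmatrix}(1-\nu)M&\nu\\ \nu&(1-\nu)M\end{pmatrix},\qquad
M=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.
\]
The orthonormal eigenvectors, with eigenvalues listed for the upper and the lower sign, are
\begin{equation}
\begin{aligned}
o_\pm&=(1,1,1;\pm1,\pm1,\pm1)/\sqrt6, &&2-\nu,\quad 2-3\nu,\\
d_\pm&=(1,0,-1;\pm1,0,\mp1)/2, &&1,\quad 1-2\nu,\\
g_\pm&=(1,-2,1;\pm1,\mp2,\pm1)/\sqrt{12},\qquad &&2\nu-1,\quad -1 .
\end{aligned}\label{eq:eig}
\end{equation}
Let $\cE$ be the span of $d_-,g_+,g_-$. The three coordinates orthogonal to $\cE$ are given by
\[
X=S_1+S_2+S_3,\qquad Y=S_4+S_5+S_6,\qquad W=S_1-S_3+S_4-S_6 .
\]
Here $X$ and $Y$ are odd and $W$ is even.

Fix $\tau>0$, and introduce two slowly growing scales
\[
\kappa=(\ln n)^{1/8},\qquad \rho=(\ln n)^{3/4}.
\]
Let $x$ be an odd integer within $1$ of $\sqrt n/\tau$, and $k$ an even integer within $1$ of $2\kappa\sqrt n$. Put $\Lambda=(x+2)X+xY$. Since $x$ and $x+2$ are coprime, $\Lambda=0$ exactly when $(X,Y)=i(-x,x+2)$ with $i$ odd. Define the events
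\[
\cC_i=\{(X,Y,W)=i(-x,x+2,k)\}
\]
and the odd function
\begin{equation}
f=\begin{cases}\sgn\Lambda&\text{if }\Lambda\ne0,\\ \sgn(W-ik)&\text{if }(X,Y)=i(-x,x+2)\text{ and }W\ne ik,\\ \sgn i&\text{on }\cC_i .\end{cases}\label{eq:f}
\end{equation}
The reference state is $m^*=\E[Zf]\in\cP$, which does not depend on $\nu$. The group with a small local field will be $\cC_1\cup\cC_{-1}$.

Let $w=\Pr(\cC_1)$ and $\mu_\pm=o_\pm\cdot m^*$. Let $Z^0\perp\cE$ be the point with $(X,Y,W)=(-x,x+2,k)$, so that $Z^0=\kappa d_++O(1)$ and $|Z^0|^2=\kappa^2+O(1)$. Below, $\asymp$ denotes equality up to positive constant factors, and a quantity is called negligible if it decays faster than every power of $n$.

By Hoeffding's inequality \cite{H63}, the complement of the ball $\cB=\{|Z|\le\rho\}$ has negligible probability. Inside $\cB$, Stirling's formula gives the probability of a value of $Z$ as
\begin{equation}
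(2/\pi n)^3\,e^{-|Z|^2/2}\,\big[1+O(\rho^4/n)\big].\label{eq:stirling}
\end{equation}
The following estimates are proved in the Appendix.

\begin{lemma}\label{lem}
As $n\to\infty$, we have $w\asymp n^{-3/2}e^{-\kappa^2/2}$, $\sum_i\Pr(\cC_i)=O(w)$, and
\begin{gather}
\mu_+\to\sqrt{2/\pi},\qquad \frac{(x+1)\mu_-}{\mu_+}\to\Theta(\tau):=\sum_{j\in\mathbb Z}e^{-3\pi^2\tau^2j^2},\label{eq:L1}\\
d_+\cdot m^*\sim4\sqrt n\,w,\qquad g_-\cdot m^*\sim\frac{2\kappa w}{3\tau\sqrt{3n}},\qquad
|d_-\cdot m^*|+|g_+\cdot m^*|=O\Big(\frac w{\sqrt n}\Big).\label{eq:L2}
\end{gather}
\end{lemma}

The important point is that the small component of $m^*$ in $\cE$ is dominated by $g_-$, whose eigenvalue is $-1$ for every $\nu$.

\subsection{Choice of the parameters}

The function $\Theta$ decreases continuously from $\infty$ to $1$. We can therefore fix $\tau$ by $\Theta(\tau)=(2-\nu_0)/(2-3\nu_0)$. This is the only place where $0<\nu_0<2/3$ is used.

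Let $a\in\mathbb R$ and $\gamma>0$ be constants, to be chosen later independently of $n$. Set
\begin{equation}
\beta=\frac{\kappa}{\sqrt2\;g_-\cdot m^*},\qquad \alpha=\frac{\gamma\kappa^4}{2\beta^2\langle\lambda^4\rangle},\qquad v=2\beta^2\alpha\langle\lambda^2\rangle .\label{eq:par}
\end{equation}
By Lemma~\ref{lem}, $\beta\asymp\sqrt n/w=n^{2+o(1)}$, $\alpha=n^{-4+o(1)}$ and $v\asymp\kappa^4=(\ln n)^{1/2}$.

Consider the rescaled local field $\chi=2\beta Z\cdot\hat Am^*$. Let $t$ be the projection of $2\beta\hat Am^*$ on $\cE$. Equations (\ref{eq:eig}), (\ref{eq:L2}) and (\ref{eq:par}) give
\begin{equation}
t=-\sqrt2\,\kappa\,g_-+O(1),\label{eq:t}
\end{equation}
uniformly in $\nu$. The difference $\chi-t\cdot Z$ is a linear form in $X,Y,W$. With $I=Y/(x+2)$ we may thus write
\begin{equation}
\chi=h_1\Lambda+h_2(W-kI)+HI+t\cdot Z .\label{eq:chi}
\end{equation}
Comparing the coefficients of $X$ and $W$, and evaluating at $Z^0$, gives
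\begin{gather*}
h_1=\frac{2\beta[(2-\nu)\mu_++(2-3\nu)\mu_-]}{(x+2)\sqrt{6n}}\asymp ne^{\kappa^2/2},\qquad
h_2=\frac{\beta\,d_+\cdot m^*}{\sqrt n}\asymp\sqrt n,\\
H=\frac{4\beta}{\sqrt{6n}}\big[(2-\nu)\mu_+-(2-3\nu)(x+1)\mu_-\big]+h_2k .
\end{gather*}

Finally we choose $\nu$ as a solution of
\begin{equation}
H=\ln(8\beta\kappa^2\mathcal N)+v-a,\qquad \mathcal N=\E\big[e^{-t\cdot Z};\,\cC_1\cap\cB\big].\label{eq:tune}
\end{equation}
To see that a solution exists, note that on $\cB$ we have $|t\cdot Z|=O(\kappa\rho)=o(\ln n)$. The right side of Eq.~(\ref{eq:tune}) is therefore $(\frac12+o(1))\ln n$, uniformly in $\nu$, and it is continuous in $\nu$. Since $h_2k=O(n\kappa)=o(1/w)$, the left side is
\[
\frac{4\beta\mu_+}{\sqrt{6n}}\big[(2-\nu)-(2-3\nu)\Theta(\tau)+o(1)\big].
\]
The prefactor is of order $1/w\gg\ln n$, and the limit of the bracket changes sign at $\nu_0$. The intermediate value theorem gives a solution $\nu=\nu_0+o(1)$, for which
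\begin{equation}
H=\big(\tfrac12+o(1)\big)\ln n .\label{eq:H}
\end{equation}

\subsection{Reduction to a one-dimensional map}

Introduce coordinates $(\zeta,s)\in\cP\times L^1$ by
\[
\tilde m=m^*-\frac{\zeta}{2\beta\kappa},\qquad 2\beta^2D=2\beta^2\alpha\lambda^2+s .
\]
Put
\[
V=2\beta^2\Delta^2=v+\langle s\rangle,\qquad \chi_\zeta=\chi-\frac{Z\cdot\hat A\zeta}{\kappa},\qquad
Q(u,V)=\E_z\,\frac1{1+e^{u+\sqrt{2V}z}} .
\]
Since $f\tanh(u/2)=1-2/(1+e^{fu})$, one step of the dynamics is exactly the map $G_n:(\zeta,s)\mapsto(\zeta^+,s^+)$ given by
\begin{equation}
\begin{aligned}
\zeta^+&=4\beta\kappa\,\E\big[Zf\,Q(f\chi_\zeta,V)\big],\qquad K=-4\beta\,\E\big[\partial_uQ(f\chi_\zeta,V)\big],\\
s^+&=(\kappa^2K)^2\Big(\frac{\gamma\lambda^4}{\langle\lambda^4\rangle}+\frac{\lambda^2s}{\kappa^4}\Big).
\end{aligned}\label{eq:Gn}
\end{equation}

Let $\eta=d_++\sqrt2\,g_-$. Then $\hat A\eta=d_+-\sqrt2\,g_-$ for every $\nu$, and $\eta\cdot\hat A\eta=-1$.

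\begin{lemma}\label{lem:limit}
As $n\to\infty$, $G_n$ converges in $C^1$, uniformly on bounded sets, to
\begin{equation}
G(\zeta,s)=\Xi(r):=\Big(e^r\eta,\ \gamma e^{2r}\frac{\lambda^4}{\langle\lambda^4\rangle}\Big),\qquad r=a+\langle s\rangle+\zeta\cdot\hat A\eta .\label{eq:G}
\end{equation}
In the same sense, $\kappa^2K\to e^r$.
\end{lemma}

\noindent{\it Proof.} The function $(1+e^u)^{-1}$ is bounded together with each of its derivatives, and it equals $e^{-u}-e^{-2u}(1+e^{-u})^{-1}$. Averaging over $z$ gives, for each fixed $j\ge0$,
\begin{equation}
|\partial_u^jQ|\le C_j\min(1,e^{-u+V}),\qquad \partial_u^jQ=(-1)^je^{-u+V}\big[1+O(e^{-u+3V})\big].\label{eq:Q}
\end{equation}
Also $\partial_VQ=\partial_u^2Q$. A derivative of the averages in Eq.~(\ref{eq:Gn}) thus only raises $j$ and may insert a factor linear in $Z/\kappa$. The estimates below hold equally for these derivatives.

Let $(\zeta,s)$ lie in a bounded set. On $\cB$, the quantities $V$, $t\cdot Z$ and $Z\cdot\hat A\zeta/\kappa$ are $o(\ln n)$, while $I=O(\rho)$ and $W-kI=O(\sqrt n\,\kappa\rho)$. We split the averages into five parts and use Eqs.~(\ref{eq:f}), (\ref{eq:chi}) and (\ref{eq:H}).

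\begin{enumerate}
\item The complement of $\cB$ contributes negligibly, since $\beta$ and $|Z|$ are bounded by powers of $n$.
\item On $\cB\cap\{\Lambda\ne0\}$ we have $f\chi_\zeta\ge h_1-O(n\kappa\rho)\ge n$, because $e^{\kappa^2/2}\gg\kappa\rho$. This part is negligible.
\item On $\cB\cap\{\Lambda=0,\ W\ne kI\}$ we have $f\chi_\zeta\ge2h_2-O(\rho\ln n)\ge n^{1/3}$. This part is negligible too.
\item On $\cB\cap\cC_i$ with $|i|\ge3$ we have $f\chi_\zeta\ge(\frac32-o(1))\ln n$. As $\beta\sum_i\Pr(\cC_i)=O(\sqrt n)$, these events contribute at most $n^{-1+o(1)}$.
\item The events $\cB\cap\cC_{\pm1}$ contribute equally, by the symmetry $\xi\to-\xi$. On $\cB\cap\cC_1$ we have $f\chi_\zeta=H+t\cdot Z-Z\cdot\hat A\zeta/\kappa$, and the relative error in Eq.~(\ref{eq:Q}) is $n^{-1/2+o(1)}$.
\end{enumerate}

Let $\pi$ be the law of $Z$ on $\cC_1\cap\cB$, reweighted by $e^{-t\cdot Z}$ and normalized. Inserting Eq.~(\ref{eq:tune}) in the last part yields
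\begin{equation}
\kappa^2K=e^{a+\langle s\rangle}\,\E_\pi\big[e^{Z\cdot\hat A\zeta/\kappa}\big]+o(1),\qquad
\zeta^+=e^{a+\langle s\rangle}\,\E_\pi\Big[\frac Z\kappa\,e^{Z\cdot\hat A\zeta/\kappa}\Big]+o(1).\label{eq:pi}
\end{equation}
The values of $Z$ on $\cC_1$ lie on a lattice of mesh $O(n^{-1/2})$ in $Z^0+\cE$. By Eq.~(\ref{eq:stirling}), their weights under $\pi$ are proportional, up to bounded factors, to $\exp(-|Z-Z^0+t|^2/2)$. By Eq.~(\ref{eq:t}) the center $Z^0-t$ equals $\kappa\eta+O(1)$, which lies deep inside $\cB$. Hence $\E_\pi e^{C|Z-\kappa\eta|}=O(1)$ for every fixed $C$. We may therefore replace $Z/\kappa$ by $\eta$ in Eq.~(\ref{eq:pi}) and in its derivatives, with an error $o(1)$. The limit of $s^+$ follows from Eq.~(\ref{eq:Gn}). $\square$

\medskip
Under $G$ the scalar $r$ evolves by itself:
\begin{equation}
r_{l+1}=\varphi(r_l),\qquad \varphi(r)=a-e^{r}+\gamma e^{2r}.\label{eq:phi}
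\end{equation}
The term $-e^r$ comes from the signal and the term $\gamma e^{2r}$ from the cross-talk noise. For a given number $\sigma_0$, choose
\[
a=-\ln2\gamma+\frac1{4\gamma}+4\gamma\sigma_0 ,
\]
and write $r=-\ln2\gamma+4\gamma\sigma$. Then Eq.~(\ref{eq:phi}) becomes
\begin{equation}
\sigma_{l+1}=\sigma_0+\Big(\frac{e^{4\gamma\sigma_l}-1}{4\gamma}\Big)^2,\label{eq:quad}
\end{equation}
where $\sigma_0$ is a parameter and not an initial value. As $\gamma\to0$ this map converges, in $C^1$ on bounded intervals, to the quadratic map $\sigma\mapsto\sigma^2+\sigma_0$.

\subsection{Stable cycles and chaos}

We now prove part (i) of Theorem~\ref{th:2}. The quadratic map has a superstable cycle of every least period $P\ge2$; we recall the standard argument. Let $\sigma_0^{(P)}$ be the smallest parameter in $[-2,0]$ for which the $P$th iterate of $0$ vanishes, starting from $\sigma_0^{(2)}=-1$. The next iterate is negative at $\sigma_0^{(P)}$ and equals $2$ at $\sigma_0=-2$. Hence $\sigma_0^{(P+1)}$ exists and is smaller than $\sigma_0^{(P)}$. It follows that $0$ has least period $P$ at $\sigma_0^{(P)}$.

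Take this parameter, and fix $\gamma$ so small that $\varphi$ has a cycle $(r_l)$ of least period $P$ with multiplier of modulus less than one. The points $\Xi(r_l)$ form a cycle of $G$. Along it, the derivative of $G^P$ has rank at most one, and its only possible nonzero eigenvalue is that multiplier. By Lemma~\ref{lem:limit} and the implicit function theorem, $G_n$ has a nearby cycle for all large $n$, again with spectral radius less than one. Since $\zeta_{l+1}=e^{r_l}\eta+o(1)$, the sequence $\tilde m_l$ has least period $P$. Because $K_l=O(\kappa^{-2})$, iterating Eq.~(\ref{eq:D}) backwards expresses $D_l$ as a convergent sum of nonnegative terms, so the cycle is admissible.

It remains to consider perturbations of $\tilde m$ in $\cP^\perp$, the vectors with zero sum on each residue class. The matrix $\hat A$ preserves $\cP^\perp$ and has norm at most $2$. Given $Z$, the components of $\xi$ are exchangeable within each class. For $\delta h\in\cP^\perp$ this gives
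\[
\E[\xi\cdot\delta h\mid Z]=0,\qquad \E[(\xi\cdot\delta h)^2\mid Z]\le\frac n{n-1}|\delta h|^2\le2|\delta h|^2 .
\]
By the first relation, such a perturbation changes neither $K$ nor the projection of $\tilde m_{l+1}$ on $\cP$ to first order. The Jacobian is therefore block diagonal. By the second relation, its block on $\cP^\perp$ has norm at most $4K_l$, which tends to zero. The cycle is thus asymptotically stable in the full state space.

Now return to $m_l=R^l\tilde m_l$, which has period $P$ because $P$ is even. We have $o_-\cdot m_l=(-1)^l\,o_-\cdot\tilde m_l$, and $o_-\cdot\tilde m_l=\mu_-+O(1/\beta)>0$ by Eq.~(\ref{eq:L1}). So $m_l$ has no odd period. An even period of $m_l$ is also a period of $\tilde m_l$. The least period of $m_l$ is therefore $P$. At fixed $n$ the map depends continuously in $C^1$ on $(\nu,T,\alpha)$, so the cycle persists on an open set of parameters. This proves (i).

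For part (ii), take $\sigma_0=-6$ and $\gamma$ small. The map (\ref{eq:quad}) sends each of the intervals $[1,4]$ and $[-4,-1]$ over $[-4,4]$, with slope of modulus at least $3/2$. Every two-sided sequence of visits to these two intervals is therefore realized by an orbit $(r_l)$ of $\varphi$.

Along the corresponding orbit of $G$, consider the linearized equation with a bounded forcing $\epsilon_l$,
\[
\delta_{l+1}=\Xi'(r_l)\,L\delta_l+\epsilon_l,\qquad L(\zeta,s)=\langle s\rangle+\zeta\cdot\hat A\eta .
\]
Applying $L$ gives $L\delta_{l+1}=\varphi'(r_l)L\delta_l+L\epsilon_l$. Since $|\varphi'(r_l)|\ge3/2$, this scalar equation has a unique bounded solution, given by a geometrically convergent sum over later layers. That solution determines $\delta_l$. The linearized equation thus has a bounded inverse on two-sided bounded sequences, with a bound independent of the orbit.

Lemma~\ref{lem:limit} and the contraction principle on that sequence space now give an orbit of $G_n$ within $o(1)$ of each of these orbits of $G$, uniformly. It is admissible for the same reason as before. Since $Rg_-=-g_-$, it satisfies
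\[
(-1)^{l+1}g_-\cdot m_{l+1}=g_-\cdot m^*-\frac{\sqrt2\,e^{r_l}+o(1)}{2\beta\kappa}.
\]
The two intervals for $r_l$ therefore give two disjoint intervals $I_\pm$, and we take $g=g_-$. The argument is unchanged by a sufficiently small change of $(\nu,T,\alpha)$. This completes the proof of Theorem~\ref{th:2}.

\section{Discussion}

We have determined the range of Hebbian weights in which the layered network with symmetric sequence processing can oscillate. For $\nu\ge2/3$ it has no cycles at any storage ratio or positive temperature. Below $2/3$, stable cycles of any given even period occur for a dense set of weights. This holds for Hebbian noise and for every amount of sequential noise. The symmetry of the pattern matrix therefore does not by itself limit the period to two.

The extensive load is essential, although it may be arbitrarily small. The usual two-step Lyapunov function for parallel dynamics requires the function $\Gamma$ of Sec.~III\,A to be a quadratic form, which is the case only for $\alpha=0$. The one-step function $F_l$ requires only that $\Gamma$ be convex. When $\alpha>0$ and $A$ has a negative eigenvalue, neither condition holds, and Theorem~\ref{th:2} shows that the resulting freedom is actually used.

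The new states do not conflict with the phase diagrams of Ref.~\cite{MT07}, which were computed for moderate $c$ from a single-pattern initial condition. Our construction needs large $c$ and narrow parameter windows, and we do not claim that its cycles are reached from that initial condition. The modulation with period $P$ is also small. It is of size $c^{-5/2+o(1)}$ in overlaps of size $c^{-1/2}$, although its relative size in the susceptibility $K$ does not decrease with $c$. The chaotic set of Theorem~\ref{th:2}(ii) is invariant, but we do not claim that it is attracting.

We leave open the smallest $c$ that allows a period larger than two, the other residues of $c$ modulo $12$, and the existence of odd periods larger than one.

\appendix*
\section{Overlaps of the reference state}

Here we prove Lemma~\ref{lem}.

\medskip\noindent{\it Gaussian sums on $\cC_i$.} The odd integer solutions of $(X,Y,W)=i(-x,x+2,k)$ form a translate of a fixed lattice of rank three. They exist: take $S_3=S_4=S_6=1$ and solve for the other three sums. In the variable $Z$ they form a lattice of mesh $O(n^{-1/2})$ in $iZ^0+\cE$.

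Give this lattice the weights $\exp(-|Z-iZ^0|^2/2)$. Their sum is $\asymp n^{3/2}$ and the covariance of $Z$ is $O(1)$, uniformly in $i$. To find the mean, choose a lattice point $Z^1$ within $O(n^{-1/2})$ of $iZ^0$. Up to normalization the weights are
\[
\exp(-|Z-Z^1|^2/2)\,\exp\big[O(n^{-1/2}|Z-Z^1|)\big].
\]
The lattice and the first factor are invariant under reflection through $Z^1$. The mean is therefore $iZ^0+O(n^{-1/2})$. In the variable $S$, the covariance is $O(n)$ and the mean is
\begin{equation}
i\Big(-\frac x3+\frac k4,\,-\frac x3,\,-\frac x3-\frac k4;\ \frac{x+2}3+\frac k4,\,\frac{x+2}3,\,\frac{x+2}3-\frac k4\Big)+O(1).\label{eq:mean}
\end{equation}

By Eq.~(\ref{eq:stirling}), up to a negligible total error,
\begin{equation}
\Pr(\cC_i)\asymp n^{-3/2}e^{-i^2|Z^0|^2/2}.\label{eq:wi}
\end{equation}
This gives the first two claims of the lemma. It also gives $\sum_{i\ge3}i^2\Pr(\cC_i)=o(w/\kappa)$.

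\medskip\noindent{\it Proof of Eq.~(\ref{eq:L2}).} Let $\mu$ be a pattern in the first class and $\mu'$ a pattern in the second. Then $m_1^*-m_2^*=\sqrt n\,\E[(\xi_\mu-\xi_{\mu'})f]$, where subscripts on $m^*$ refer to the six classes.

Pair each configuration having $\xi_\mu=1$ and $\xi_{\mu'}=-1$ with the one in which these two values are exchanged. The exchange preserves $X$ and $Y$ and lowers $W$ by $2$. By Eq.~(\ref{eq:f}) it changes $f$ only when $\Lambda=0$. On a level $i>0$ it does so exactly when the original configuration is in $\cC_i$, and the level $-i$ contributes equally by symmetry. Given $S$, the probability that $\xi_\mu=1$ and $\xi_{\mu'}=-1$ is $(n+S_1)(n-S_2)/4n^2$. Hence
\[
m_1^*-m_2^*=2n^{-3/2}\sum_{i>0}\E\big[(n+S_1)(n-S_2);\,\cC_i\big].
\]
The same identity holds for the pairs of classes $(2,3)$, $(4,5)$ and $(5,6)$. Adding and subtracting the first two identities gives
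\begin{align}
m_1^*-m_3^*&=2n^{-3/2}\sum_{i>0}\E\big[2n^2+n(S_1-S_3)-S_2(S_1+S_3);\,\cC_i\big],\label{eq:dd}\\
m_1^*-2m_2^*+m_3^*&=2n^{-3/2}\sum_{i>0}\E\big[n(S_1-2S_2+S_3)-S_2(S_1-S_3);\,\cC_i\big],\label{eq:gg}
\end{align}
and likewise for the classes $4,5,6$.

Apart from the constant $2n^2$, the integrands are $O(n^{3/2}\rho)$ on $\cB$. Replacing the true weights by the Gaussian ones in these terms therefore costs $O(n^{1/2}\rho^5)=o(n)$ per unit probability, plus a negligible amount from outside $\cB$. We can then use Eq.~(\ref{eq:mean}) and the covariance bound.

In Eq.~(\ref{eq:dd}) the constant dominates, and adding the two triples gives $d_+\cdot m^*\sim4\sqrt n\,w$. In the difference of the two triples the constant cancels exactly, and so do the leading parts of $n(S_1-S_3)$ and $n(S_4-S_6)$. What remains has mean $O(i^2n)$, so $d_-\cdot m^*=O(w/\sqrt n)$.

In Eq.~(\ref{eq:gg}) the mean of the integrand is $i^2[xk/6+O(n)]$ for the first triple and $i^2[-(x+2)k/6+O(n)]$ for the second. Their sum is $O(i^2n)$, so $g_+\cdot m^*=O(w/\sqrt n)$. Their difference gives
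\[
g_-\cdot m^*=\frac{2n^{-3/2}}{\sqrt{12}}\,w\Big[\frac{(x+1)k}{3}+O(n)\Big]\sim\frac{2\kappa w}{3\tau\sqrt{3n}},
\]
because $(x+1)k\sim2\kappa n/\tau$ and $\kappa\to\infty$.

\medskip\noindent{\it Proof of Eq.~(\ref{eq:L1}).} Put $U_\pm=X\pm Y$. Then $\Lambda=(x+1)U_++U_-$ and $\mu_\pm=\E[U_\pm f]/\sqrt{6n}$. Since $f=\sgn U_+$ with probability tending to one, the central limit theorem gives $\mu_+\to\sqrt{2/\pi}$.

Given $U_+$, the variable $U_-$ is symmetric. Pairing $U_-$ with $-U_-$ gives
\[
\E[U_-f]=\E\big[\,|U_-|;\ |U_-|>(x+1)|U_+|\,\big]+O\big(\E[\,|U_-|;\ \Lambda=0]\big).
\]
For a fixed integer $j$, Stirling's formula shows that $\Pr(U_+=2j)\sim2/\sqrt{12\pi n}$. It also shows that, conditionally on this event, $U_-/\sqrt{6n}$ tends to a standard Gaussian variable. The threshold for this variable tends to $2|j|/(\tau\sqrt6)$. The value $U_+=2j$ therefore contributes $(2/\pi)e^{-j^2/3\tau^2}$ in the limit, and its contribution to the error term tends to zero.

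The sum over $j$ is dominated. Indeed, $\Pr(U_+=2j)=O(n^{-1/2})$ uniformly in $j$, and given $U_+$ the variable $U_-/\sqrt n$ has uniformly Gaussian tails, by Hoeffding's inequality for sampling without replacement \cite{H63}. We conclude that
\[
\frac{(x+1)\mu_-}{\mu_+}\to\frac{1}{\tau\sqrt{3\pi}}\sum_{j\in\mathbb Z}e^{-j^2/3\tau^2}=\Theta(\tau),
\]
where the last equality is Poisson's summation formula. $\square$

\end{document}
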